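\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\eps{\epsilon}
\newcommand\new[1]{{\bf #1}}
\newcommand\htop{h_{\rm top}}
\newcommand\Z{{\mathbf Z}}
\newcommand\CC{{\mathcal C}}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newenvironment{demo}{\medbreak\noindent{\sc Proof:}}{\hfill$\square$\medbreak}
\newenvironment{demof}[1]{\medbreak\noindent{\sc Proof of #1:}}{\hfill$\square$\medbreak}
\newcommand\step[1]{\smallbreak\noindent{\sl #1.}}

\begin{document}

\title{Continuous Entropy-Conjugacies for Subshifts of Quasi-Finite Type and Surface Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all $C^\infty$ surface diffeomorphisms of positive entropy up to topological conjugacy outside a set which is negligible for every ergodic measure of large entropy. The invariants are the entropy and the periods of the measures of maximum entropy. In the same sense, entropy classifies the subshifts of quasi-finite type whose measure of maximum entropy is unique and mixing. The conjugacies known so far in these settings were only Borel.
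\end{abstract}

\section{Introduction}

Adler and Weiss \cite{AW} found in 1967 that entropy classifies the hyperbolic automorphisms of the two-torus. Adler and Marcus \cite{AM} extended this to mixing subshifts of finite type. Two such subshifts with the same entropy are \new{almost topologically conjugate}, so they become topologically conjugate after the removal of a set that no ergodic measure of large entropy can see.

Non-uniform dynamics are described by Markov shifts with infinitely many states, and there the known classifications are only Borel. The coding is continuous, but its inverse can be discontinuous everywhere. Indeed, a long excursion in the Markov diagram may imitate any finite piece of orbit, so that no finite observation reveals the current state.

When he introduced subshifts of quasi-finite type (Q.F.T.), Buzzi \cite{QFT} asked whether entropy classifies the mixing ones up to almost topological conjugacy. He also asked whether the theory reaches non-uniformly hyperbolic dynamics.

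\medbreak

In this paper we obtain conjugacies which are homeomorphisms, and which work for all ergodic measures of large entropy at once. This applies to:
\begin{itemize}
\item Q.F.T. whose measure of maximum entropy is unique and mixing;
\item all $C^\infty$ surface diffeomorphisms with positive entropy.
\end{itemize}
Our conjugacy is not the one given by the codings. It is the intersection of a decreasing sequence of relations of finite type. Each relation is loose enough to absorb the effect of all the long excursions that it cannot see.

\subsection{Definitions}

A \new{system} is a homeomorphism of a compact metric space with finite, positive entropy. Measures are invariant Borel probability measures. A \new{maximum measure} is an ergodic measure of entropy $\htop$. An invariant Borel set is \new{large} if it carries every ergodic measure with entropy close enough to $\htop$.

\begin{defi}
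Two systems are \new{continuously entropy-conjugate} if their restrictions to some large sets are conjugate by a homeomorphism.
\end{defi}

With ``Borel isomorphism'' in place of ``homeomorphism'', this is the entropy-conjugacy of \cite{SIM,QFT}. By Lavrentiev's theorem the large sets can be taken to be $G_\delta$. They are then residual in the support of each maximum measure.

An irreducible Markov shift is \new{strongly positively recurrent} (S.P.R.) if the number of first-return paths to a vertex grows at a rate smaller than the entropy.

\begin{defi}
An \new{S.P.R. system} is an asymptotically $h$-expansive system $(M,f)$ which admits a uniformly continuous, equivariant injection $\pi:\Sigma_0\to M$ with large image, $\Sigma_0$ being a mixing S.P.R. Markov shift.
\end{defi}

\subsection{Examples and relatives}

\begin{lem}\label{lem-qft}
A Q.F.T. whose maximum measure is unique and mixing is an S.P.R. system.
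\end{lem}

This includes the $\beta$-shifts, hence every positive value of the entropy.

Let $f$ be a $C^\infty$ diffeomorphism of a closed surface. We recall the spectral decomposition of \cite[Theorems 1 and 2]{BCS}. Every ergodic measure of positive entropy lives on a homoclinic class, and only finitely many classes have entropy above a given positive number. Each class $H$ of positive entropy has a unique maximum measure, which is Bernoulli up to a period $p$. Moreover $H=A\cup\dots\cup f^{p-1}A$, with $A$ compact and $f^pA=A$. Distinct classes, and distinct sets $f^iA$, meet in sets of zero entropy.

\begin{lem}\label{lem-surf}
Each such $(A,f^p)$ is an S.P.R. system.
\end{lem}

The closest earlier results are the following.

Boyle, Buzzi and G\'omez \cite{BBG} proved that S.P.R. Markov shifts with equal entropy and period are \new{almost isomorphic}. This provides a third S.P.R. Markov shift which embeds in both by one-block codes with large images. For Q.F.T. they deduced Borel entropy-conjugacies.

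Building on Sarig's coding \cite{Sarig} and Hochman's theorem \cite{Hochman}, the papers \cite{BB,BCS} classify surface diffeomorphisms up to Borel conjugacy. They discard smaller sets than we do, but obtain no continuity.

The finitary theory of Keane and Smorodinsky \cite{KS} and Rudolph \cite{Rudolph} gives continuity for one Markov measure at a time. A continuous coding does not reduce our problem to theirs, since a finitary factor of a Bernoulli shift need not be finitarily Bernoulli \cite{Gabor}.

Finally, Bowen's entropy-conjugacy, studied in \cite{BBM}, is a stronger notion than ours. It bounds the dimensional entropy of the discarded set.

\section{Main results}

\begin{theo}\label{theo-surf}
Two $C^\infty$ diffeomorphisms of closed surfaces with positive entropy are continuously entropy-conjugate if and only if they have the same entropy and, for each $p\geq1$, the same number of maximum measures of period $p$.
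\end{theo}

This will follow from:

\begin{theo}\label{theo-main}
Two S.P.R. systems with the same entropy are continuously entropy-conjugate.
\end{theo}

A topologically mixing $C^\infty$ surface diffeomorphism of positive entropy has a single maximum measure, of period $1$ \cite{BCS}. Hence:

\begin{coro}
Let $h>0$. The following systems are continuously entropy-conjugate to the $\beta$-shift with $\beta=e^h$:
\begin{enumerate}
\item every topologically mixing $C^\infty$ diffeomorphism of a closed surface with entropy $h$;
\item every Q.F.T. of entropy $h$ whose maximum measure is unique and mixing.
\end{enumerate}
\end{coro}

The second item answers the question of \cite{QFT}, provided mixing is required of the maximum measure. That hypothesis is necessary for the conclusion.

\subsection*{Some questions}

\begin{itemize}
\item Our proof only controls entropies close to $\htop$. For surface diffeomorphisms, can one keep all ergodic measures of positive entropy?
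\item What happens for Q.F.T. with several maximum measures, or with a period, when the supports of the pieces overlap?
\end{itemize}

\subsection*{Outline of the paper}

We first treat the examples (section \ref{sec-ex}) and replace S.P.R. systems by symbolic towers (section \ref{sec-tower}). We then define robust relations between towers and state the inductive step (section \ref{sec-rel}). Two tools prove robustness: an ergodic criterion for expansion (section \ref{sec-exp}) and a passage from expansion to exact matchings (section \ref{sec-match}). We perform the inductive step in section \ref{sec-step} and prove the theorems in section \ref{sec-theos}.

The use of the marriage lemma in successive refinements comes from Ornstein theory and from \cite{KS}. We also borrow Pliss times, the path method for Markov chains and the random labels of Slepian and Wolf. First-return towers related to ours appear in \cite{CLP}.

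\section{Proofs for the examples}\label{sec-ex}

\begin{demof}{Lemma \ref{lem-qft}}
By the structure theorem of \cite{QFT}, a Markov shift embeds by a one-block code with large image. Only finitely many of its irreducible parts have entropy close to $\htop$, and those of entropy $\htop$ are S.P.R. (see also \cite[section 7]{BBG}). By hypothesis there is just one of the latter and it is mixing. Subshifts are expansive.
\end{demof}

\begin{demof}{Lemma \ref{lem-surf}}
$C^\infty$ maps are asymptotically $h$-expansive \cite{SIM}. By \cite{BCS,SPR}, the class $H$ has a H\"older coding by an irreducible S.P.R. Markov shift, to which all its ergodic measures of large entropy lift. Call a path regular if it repeats some symbol infinitely often in the past, and some symbol in the future. On regular paths the coding is finite-to-one and has the Bowen property: two paths have the same image iff their symbols are related at all times, for some locally finite relation.

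We use Bowen quotients and magic words \cite[sections 3 and 4]{Deg}, as is also done in \cite{LT}. They give a word $w$ and a second Markov coding, again H\"older, finite-to-one and Bowen, whose symbols are sets of old symbols. Outside a set which is null for all measures, a point with an old lift seeing $w$ infinitely often has exactly one regular new lift. This lift passes through a fixed vertex at each occurrence of $w$. Measures of large entropy give $w$, hence this vertex, a mass bounded from below. So the irreducible part of this vertex carries them, and it is S.P.R. \cite[Theorem 7.4]{SPR}.

Restrict to the shift of first returns to a word of this part lying above $w$. Its periodic points are the only regular lifts of their images. It follows that the coding is injective. Indeed, two paths with the same image define a path of related pairs, which repeats a pair at infinitely many occurrences of the word in each direction. Closing these cycles shows that the two paths agree near $\pm\infty$. Closing the remaining finite piece shows that they are equal.

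This shift has period $p$. One of its cyclic pieces is mapped into $A$. Its image is large for $(A,f^p)$, because the sets $A\cap f^iA$, $0<i<p$, have zero entropy.
\end{demof}

\section{Towers}\label{sec-tower}

A \new{loop system} of entropy $h$ is a countable set of \new{loops} $u$ with lengths $|u|\geq1$. We require that the lengths have g.c.d. $1$, that $\sum_ue^{-h|u|}=1$, and that the number of loops of length $n$ grows at a rate smaller than $h$. A \new{word} is a finite sequence of loops. The set of bi-infinite concatenations is denoted by $\Sigma$, and the times separating two loops are the \new{cuts}.

The following facts are standard \cite{GS}. There are at most $e^{hm}$ words of length $m$, and at least $e^{hm}/C$ for large $m$. The first returns to a given word form a loop system of entropy $h$. Ergodic measures with entropy close enough to $h$ see a given word with frequency bounded from below, and spend as little time as we wish in very long loops.

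\begin{defi}
Suppose that each loop $u$ has, for each $J\geq1$, a \new{$J$-name} of length $|u|$ over a finite alphabet $\mathcal A_J$, which determines the $(J-1)$-name letter by letter. Let $X\subset\prod_J\mathcal A_J^\Z$ be the closure of the set of names of points of $\Sigma$. A loop $u$ with $|u|\leq J$ \new{appears} (at level $J$) wherever its $J$-name occurs. We call $X$ a \new{tower} if:
\begin{enumerate}
\item[(T1)] Two appearances at level $J$ are disjoint or identical. In a point of $\Sigma$, an appearance of $u$ lies within a single loop, which is $u$ if its length is at most $J$.
\item[(T2)] $X$ is asymptotically $h$-expansive, with entropy $h$.
\item[(T3)] $\Sigma\subset X$ is large. It carries any ergodic measure that charges the set where a given loop appears at time $0$ at all high levels.
\end{enumerate}
\end{defi}

We also use names with respect to arbitrary clopen partitions. A clopen partition is \new{$\eta$-fine} if, for large $m$, each of its names of length $m$ is shared by at most $e^{\eta m}$ words, and by at most $e^{\eta m}$ names of any other given clopen partition. By (T2), the $J$-names are $\eta$-fine for large $J$. (For words, concatenate freely those with a given $J$-name.) Entropy is upper semi-continuous. Also, the names whose empirical measures lie in a closed convex set grow at a rate bounded by the largest entropy in that set.

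\begin{prop}\label{prop-tower}
Given two S.P.R. systems of entropy $h$, there are two towers $X,Y$ over the same loop system such that $\Sigma\subset X$ and $\Sigma\subset Y$ are topologically conjugate to large subsets of the respective systems.
\end{prop}

\begin{demo}
By \cite{BBG} we can assume that both systems are coded by the same $\Sigma_0$. The loop system will depend only on $\Sigma_0$. Let $(M,f,\pi)$ be one of the two systems.

\step{1. The loops} Cut paths into excursions from a fixed vertex. An excursion scores $1$ if its length is at most $j$, and minus its length otherwise. Choose $j$ so that the mean score exceeds $3/4$ for all ergodic measures of large entropy. Let $\Lambda$ be the set of paths which are at the vertex at time $0$ and such that, for all $k$, the next $k$ excursions have nonnegative total score, as do the previous $k$. The $k$-th excursion then has length at most $\max(j,k)$, so $\Lambda$ is compact.

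Scores are at most $1$. Hence a sequence of excursions with total score $S$ has at least $S$ positions from which all forward sums are nonnegative, and likewise backward. So ergodic measures of large entropy charge $\Lambda$.

Consider the finite sequences of excursions whose prefixes and suffixes all have nonnegative score. The loops are those which are not concatenations of two others. A bi-infinite concatenation of loops visits $\Lambda$ exactly at its cuts, and every path visiting $\Lambda$ infinitely often in both directions has this form. A loop made of $k$ excursions has score at most $(k+1)/2$. Under the maximum measure the excursions are independent, with exponential tails, so long loops are exponentially rare. This measure is mixing and carried by $\Sigma$. Thus we have a loop system.

For a word $u$, let $K_u$ be the image by $\pi$ of the set of paths which follow $u$ from time $0$ and are in $\Lambda$ at times $0$ and $|u|$. These sets and $K:=\pi(\Lambda)$ are compact. For loops, the $K_u$ are pairwise disjoint, and $f^iK_u\cap K=\emptyset$ for $0<i<|u|$.

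\medbreak\noindent{\bf Claim.} {\sl Given a loop $u$ and $\eps>0$, there is $\eta>0$ with the following property. If $w$ is a loop, $0\leq p<|w|$, and some point of $f^pK_w$ is $\eta$-close to $K_u$, then $p+|u|\leq|w|$ and all points of $f^pK_w$ are $\eps$-close to $K_u$.}
\medbreak

Consider paths $z_n,z_n'$ above two points of $f^{p_n}K_{w_n}$, with $\pi z_n\to\pi z\in K_u$. We may assume that each end of $w_n$ is constant or goes to infinity. If both go to infinity, then $\pi z_n'\to\pi z$ by uniform continuity. Otherwise the paths lie in a fixed shift of $\Lambda$, so $z_n\to z$ and, along a subsequence, $z_n'\to z'$. The paths $z,z'$ agree between the ends and visit $\Lambda$ at the finite ones. These ends are thus not interior to $u$, and $\pi z'\in K_u$. The claim follows.

\step{2. The names} Let $(E,\sigma)\to M$ be a principal symbolic extension \cite{BFF,Down}. For each loop $w$, fix $e_w\in E$ above a point of $K_w$. Choose $\eps_n>0$ so that $r_n:=\sum_{i\geq n}\eps_i$ is less than half of all the distances $d(K_u,K_{u'})$ and $d(f^iK_u,K)$ between the disjoint sets above, for loops of length at most $n$.

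For $|u|\leq n$, choose a clopen neighborhood $O_n(u)\subset E$ of the preimage of $K_u$ so small that its points project to points which follow some point of $K_u$ within $\eps_n$ up to time $n$. By the claim we can require the same of all points of $f^pK_w$, whenever $\sigma^pe_w\in O_n(u)$ and $0\leq p<|w|$.

Fix $J$. Say that $u$ is a \new{subloop} of $w$ at $p$ if $|u|<|w|$ and $\sigma^pe_w\in O_{\max(J,|u|)}(u)$. By the choice of $r_n$, a loop of length at most $J$ has no subloop. Also, an end of a subloop is never interior to a subloop which is not longer. So subloops are nested or disjoint.

Given a time in $w$, pass to the largest subloop containing it, then to the largest subloop of that loop containing it, and so on. This \new{chain} ends at some loop $u$, at some position $i$. The label of the given time is $(u,i)$ if $|u|\leq J$. Otherwise it is the block of $e_u$ on $[i-J,i+J]$. The $J$-name records the labels of levels $1,\dots,J$. Then (T1) holds. Adding up the errors gives:
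\begin{equation}\label{eq-chain}
\text{along a loop $u$ of a chain, points of $K_w$ follow $K_u$ within $r_{\max(J,|u|)}$.}
\end{equation}

\step{3. The topology} Suppose that $z_n\to z$ in $\Sigma\subset X$. The loops of $z$ near $0$ appear in $z_n$ at higher and higher levels. By (\ref{eq-chain}), any limit point of $\pi z_n$ lies in the corresponding shifts of the sets $K_u$. So it equals $\pi z$.

Conversely, suppose that $\pi z_n\to\pi z$, and let $w$ be a loop of $z$. By the claim, its interval eventually lies within one loop of $z_n$. If this loop has the same interval, it is eventually $w$. Otherwise fix $J$ and a time in $w$, and let $u_n$ be the last loop of its chain in $z_n$ which strictly contains the interval of $w$. Then $|u_n|\to\infty$. If not, (\ref{eq-chain}) would contradict the visit of $\pi z$ to $K$ at a time interior to $u_n$. By (\ref{eq-chain}) and the claim, $w$ is eventually a subloop of $u_n$, so it is the next loop of the chain. The labels therefore agree, and $z_n\to z$ in $X$.

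\step{4. The entropy} Let $\hat X\subset X\times M$ be the closure of the graph of $\pi|\Sigma$. We show that both projections preserve the entropy of every ergodic measure. Asymptotic $h$-expansiveness passes both ways through such extensions \cite{Led}, so this gives (T2). Property (T3) follows from the first case below.

If the $M$-marginal charges $K$, it is carried by $\pi(\Sigma)$. By step 3 the measure is then carried by the graph, and there is nothing more to prove.

Otherwise, the closed $r_N$-neighborhood $K^N$ of $K$ has measure tending to $0$. By (\ref{eq-chain}), at a time which is far from the visits to $K^J$, the label of level $J$ determines the point of $M$ up to a small error. So the $M$-coordinate is a measurable function of the $X$-coordinate.

It remains to count the labels of level $J$ above a given orbit segment of length $m$. Take $J\ll N\ll N'$, and let $k,k'$ be the numbers of visits to $K^N$ and $K^{N'}$. Consider the true loops together with the chain loops of length at least $N$. Their intervals are nested or disjoint and end at visits to $K^N$, so there are at most $C^{k+1}$ possible patterns, $C$ being absolute. By (\ref{eq-chain}), a member of length less than $N'$ is determined by its interval and the orbit, and so are its labels.

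Between two visits to $K^{N'}$, the remaining labels are a sliding block function, depending only on $J$ and $N$, of a single $e_u$. The projection of $e_u$ follows the orbit closely, except near these visits. The fibers of $E\to M$ have zero entropy. Hence, for any $\eta>0$ and large $N'$, there are at most $C^{k+1}C(N,\eta)^{k'+1}e^{\eta m}$ possibilities, up to a bounded factor. Letting $N'\to\infty$, then $N\to\infty$ and $\eta\to0$, we see that the relative entropy is zero.
\end{demo}

From now on $X,Y$ are two towers over the same loop system, and $\mu$ is the maximum measure of $X$. We fix $0<t<h$ and $\theta>0$ such that the ergodic measures of entropy larger than $t$, on $X$ or on $Y$, are carried by $\Sigma$ and have cuts with frequency at least $8\theta$.

\section{Robust relations}\label{sec-rel}

A \new{relation} is a pair of clopen sets $S\subset W\subset X\times Y$. A pair $(x,y)$ is \new{allowed} at time $i$ if its $i$-th shift is in $W$. It is \new{smooth} at $i$ if this shift is in $S$, and \new{rough} otherwise. A clopen condition has \new{range} $r$ if it depends only on the names on $[-r,r]$, at some level.

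A \new{segment for $x\in X$} is a point $y\in\Sigma\subset Y$ together with an interval, possibly infinite, on which $(x,y)$ is allowed and whose ends are smooth cuts of $y$. We identify it with the word of $y$ on this interval, with its position. Segments for $y\in Y$ are defined symmetrically.

\begin{defi}
A relation is \new{$\tau$-robust} if it has the following three properties, and the same with $X$ and $Y$ exchanged.

\smallbreak\noindent
{\bf (G) Gluing.} There is a constant $s$, larger than twice the range, as follows. Given $x$ and segments for $x$ whose lengths and mutual distances are at least $s$, some $y\in\Sigma$ contains them all, is allowed with $x$ at all times, and has a smooth cut in each interval of length $s$ disjoint from them.

\smallbreak
A \new{$\tau$-partner} of $x$ on $[0,m)$ is a segment inside $[s,m-s]$ with at least $(1-\tau)m$ smooth times.

\smallbreak\noindent
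{\bf (E) Expansion.} For all $\kappa>0$ and $\tau'>\tau$, there is $c>0$ as follows. For every fine enough clopen partition and all large $m$, any set $A$ of at most $e^{(h-\kappa)m}$ names of length $m$ has at least $e^{cm}|A|$ $\tau'$-partners.

\smallbreak\noindent
{\bf (M) Model.} There are words $g_X,g_Y$, each extending at least as far as the range on both sides of a marked cut, and a length-preserving bijection between the first-return words to these marked cuts. The matched pairs are called \new{units}. A word $a$ of units defines words $a_X$ and $a_Y$. Write $a\to b$ if $|a|=|b|$ and $(a_X,b_Y)$ is allowed, with at most $\tau|a|$ rough times. We require that:
\begin{itemize}
\item $a\to a$ for all $a$;
\item the words of units of any given large length form a strongly connected graph;
\item $(g_X,g_Y)$ is a \new{port}: if $x\in\Sigma$ contains $g_X$, then a segment for $x$ of bounded length contains $g_Y$ at the same place.
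\end{itemize}
\end{defi}

We increase $s$ so that it also bounds the lengths of these last segments. The relation $S=W=X\times Y$ is $0$-robust, with $g_X,g_Y$ empty.

A set $U\subset X$ is \new{$k$-determining} if, for each $x\in U$, all the points $y$ allowed with $x$ at all times have the same $k$-name on $[-k,k]$. Our inductive step is:

\begin{prop}\label{prop-step}
Let $(W,S)$ be $\tau$-robust, $\tau<\tau'<\theta$ and $k\geq1$. There are a $\tau'$-robust relation with $W'\subset W$ and a clopen set $U\subset X$ which is $k$-determining for it, such that $\omega(U)\geq10^{-5}\theta$ for every ergodic $\omega$ of entropy larger than $t_*:=h-(h-t)/2000$.
\end{prop}

The point is that these two bounds depend neither on the relation nor on $k$.

\subsection*{Expanding graphs}

In a finite bipartite graph, $N(A)$ is the set of neighbors of a nonempty set $A$ of left vertices. A graph of objects of length $m$ is \new{$(c,\kappa)$-expanding} if
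$$
|N(A)|\geq|A|^{1-c}e^{c(h-\kappa)m}\qquad\text{for all }A.
$$

Property (E) gives $|N(A)|\geq e^{-o(m)}|A|$ for all $A$. This has two consequences, for large $m$. First, for each $\kappa$ and each small enough $c$, the graph of partners is $(c,\kappa)$-expanding: use (E) at the rate $\kappa/2$ for small sets, and the bound just stated for the others. Second, by the marriage lemma, there is an $e^{o(m)}$-to-one map from names to partners.

\begin{lem}\label{lem-prod}
If graphs satisfy $|N_i(A)|\geq C_i|A|^{1-c}$, then their product satisfies $|N(A)|\geq(\prod_iC_i)|A|^{1-c}$.
\end{lem}

\begin{demo}
It is enough to treat two factors. Let $q=1/(1-c)$. For a right vertex $v$ of the second graph, let $A_v$ be the set of $a_1$ such that $(a_1,a_2)\in A$ for some neighbor $a_2$ of $v$. Then
$$
|N(A)|\geq C_1\sum_v\|1_{A_v}\|_q\geq C_1\Bigl\|\sum_v1_{A_v}\Bigr\|_q .
$$
At $a_1$, the last sum is at least $C_2\,|\{a_2:(a_1,a_2)\in A\}|^{1/q}$.
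\end{demo}

We shall often glue partners chosen on consecutive long intervals. Forgetting their positions, or moving their ends by bounded amounts, has an arbitrarily small effect on exponential rates and on the proportion of rough times. We do so without comment.

\section{Expansion from ergodic measures}\label{sec-exp}

In this section $(W_N,S_N)$ is an increasing sequence of relations, possibly constant, which satisfy (G) with the same $s$. Partners are $\tau$-partners for some $N$.

A \new{$\kappa$-scheme} is a sequence of Borel sets $G_n\subset X$ such that, for all small enough $c$, all $\eps>0$, all $J$ and all large $n$, the following holds. The set $G_n$ has a finite partition into cells, each with a single $J$-name on $[0,n)$. The graph joining each cell to the partners common to its points satisfies
$$
|N(A)|\geq e^{-\eps n}|A|^{1-c}e^{c(h-\kappa)n}.
$$
The scheme \new{serves} an ergodic measure $\omega$ if $\omega(G_n)\to1$.

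\begin{lem}\label{lem-gain}
Assume that, for each $\kappa$, countably many $\kappa$-schemes serve all the ergodic measures. Then, for each $\kappa$ and each $\tau'>\tau$, the conclusion of (E) holds for all large $N$.
\end{lem}

\begin{demo}
Let $\nu$ be any invariant measure. Choose finitely many ``main'' schemes serving all its ergodic components but a proportion $\kappa/h$, and a number $c$ suitable for all of them. Take $\eps\ll c\kappa$, and $J$ such that the $J$-names are $\eps$-fine. Add finitely many schemes, so as to serve all but a proportion $\eps$. These extra schemes satisfy at least $|N(A)|\geq e^{-\eps n}|A|^{1-c}$. Fix a large $n$.

The points which have the $J$-name and all the partners of a given cell form an increasing union, over $N$, of clopen sets. So we can fix $N$ and replace the cells by clopen sets. The main cells then have measure larger than $1-2\kappa/h$, and all the cells together have measure larger than $1-2\eps$. These two inequalities define a neighborhood of $\nu$.

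Let $A$ be a set of names of length $m$, represented by points whose empirical measures lie in this neighborhood. For each point, some grid of step $n$ has a proportion at most $6\kappa/h$ of its blocks outside the main cells, and at most $6\eps$ outside all cells. Losing a factor $e^{O(\eps)m}$, we may assume that the points have distinct $J$-names, the same grid, and the same scheme on each block.

Apply Lemma \ref{lem-prod}, giving the empty word as only neighbor to the $J$-names of the unserved blocks, and glue. We get at least $|A|^{1-c}e^{c(h-8\kappa)m}$ $\tau'$-partners. This is at least $e^{c\kappa m}|A|$ when $|A|\leq e^{(h-9\kappa)m}$. Finally, finitely many such neighborhoods contain all the empirical measures of large length.
\end{demo}

We shall use two constructions of schemes.

\begin{lem}\label{lem-def}
Suppose that, for some $c\kappa_0/4$-fine partition, the graph from names to partners is $(c,2\kappa_0)$-expanding at all large lengths. Then, for each $\kappa$, countably many $\kappa$-schemes serve the ergodic measures of entropy less than $h-3\kappa_0$.
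\end{lem}

\begin{demo}
Let $G_n$ be the set of points whose empirical measure lies in a closed convex neighborhood, taken from a countable basis, on which the entropy is less than $h-3\kappa_0$. Sets of names of such points expand by a factor $e^{c\kappa_0n/2}$, for the given partition and for all finer ones.
\end{demo}

\begin{lem}\label{lem-exact}
Consider a family of units, an invariant Borel set $\Omega$ of sequences of units, and a word of units $\gamma$. Assume that:
\begin{itemize}
\item for each large length, the words $\gamma w\gamma$ carry a reflexive, strongly connected graph;
\item if a point of $\Omega$ is modified along arrows of these graphs, in windows far enough apart, then the result between two remote occurrences of $\gamma$ extends by a bounded amount to a partner of that point.
\end{itemize}
Then countably many $\kappa$-schemes serve the ergodic measures on $\Omega$ which see $\gamma$.
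\end{lem}

\begin{demo}
Take $1\ll D\ll L$. Call an interval $[jL,(j+1)L]$ usable if $\gamma$ occurs both in $jL+[D,2D]$ and in $(j+1)L-[D,2D]$. Its window goes from the first of these occurrences to the last. Let $G_n$ be the set of points of $\Omega$ for which $\gamma$ occurs within $\sqrt n$ of both ends of $[0,n)$, and the windows between these occurrences cover a proportion $1-\kappa/2h$ of $[0,n)$. Any given measure is served for suitable $D$ and $L$.

There are finitely many window graphs. In each one, proper subsets have strictly more neighbors than elements. Hence $|N(A)|\geq|A|^{1-c}F^c$ for all small $c$, where $F$ is the number of vertices.

The cells are given by the word of units and the $J$-name near the ends. Group the words according to their windows and what lies outside them. These data are not altered by the modifications, so different groups have disjoint sets of neighbors. Apply Lemma \ref{lem-prod} to each group and add up.
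\end{demo}

\section{Exact matchings}\label{sec-match}

Since $X$ and $Y$ have the same entropy, estimates with errors $e^{o(m)}$ are not enough to build a model. We now show how to get exact bijections.

Fix a family of units. Fix also a reflexive relation $\leadsto$ between words of units of equal length, which is stable under concatenation and strongly connected at each large length. In this section, words and cuts refer to units. Fix $0<\delta<h/20$ and $K\geq10$.

For each large $n$, put $R=Kn$. Suppose that we are given a relation $(W_n,S_n)$ with range at most $R/2$, and a set of \new{bad} words. This set consists of the units of length at least $n$ and of some words with length in $[n,2n]$. It has at most $e^{(h-\delta)m}$ elements of length $m$. A word is \new{clean} if it has no bad subword.

A \new{context} is a word with a marked cut, minimal among those extending at least $R$ on both sides of that cut. A context $g$ is \new{admissible} if it is clean and no subword of length at least $R/4$ occurs twice in it. Given such a $g$, a context is \new{good} if it is $g$, or if it is clean and shares no subword of length at least $R/4$ with $g$. A cut is good if its context is.

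For good contexts $\alpha,\beta$ and $\ell\geq1$, the \new{class} $\CC(\alpha,\beta,\ell)$ is the set of words which begin with $\alpha$ marked at $0$ and end with $\beta$ marked at $\ell$. We denote by $m$ the length of the \new{interior}, the part between $\alpha$ and $\beta$; it is negative if they overlap. In the \new{restricted class}, no cut in $(0,\ell)$ has context $g$. Note that an occurrence of $g$ marked in $(0,\ell)$ covers a length at least $R$ of the interior.

Two elements $a,b$ of a class form an \new{edge} if $(a_X,b_Y)$ is allowed for $W_n$ on $[0,\ell)$, with at most $\tau\ell$ rough times. Edges can be concatenated along good contexts. We make two hypotheses.

\begin{enumerate}
\item[(H1)] If $w\leadsto w'$ and $w$ is clean, then $(\alpha w\beta,\alpha w'\beta)$ is an edge. If $m\leq0$, then $(a,a)$ is an edge.
\item[(H2)] There are $c>0$, a $c\kappa/4$-fine partition and, for each large $L$, a $(c,\kappa)$-expanding graph from names of length $L$ to words of loops of $Y$ placed in $[0,L)$. None of these depends on $n$. Divide the interior of a word $a$ into intervals with lengths in $[\sqrt n,2\sqrt n]$, and choose a neighbor on each interval except the first and the last. Then there is an edge $(a,b)$ of the unrestricted class such that $b_Y$ contains the chosen words. The same holds with $X$ and $Y$ exchanged.
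\end{enumerate}

\begin{prop}\label{prop-match}
There is $\kappa>0$, depending only on the units, $\delta$ and $K$, such that (H1) and (H2) imply the following, for large $n$ and every admissible $g$.
\begin{enumerate}
\item Every class, restricted or not, has a perfect matching. If $m\geq n$, the class is nonempty and its proper subsets have strictly more neighbors than elements.
\item Every ergodic measure of entropy at least $h-3\kappa$, on $X$ or on $Y$, is carried by the sequences of units. It sees an admissible context, and it sees a good one.
\end{enumerate}
\end{prop}

\begin{demo}
We treat the restricted classes. The other case is the same, without the precautions about $g$.

\step{1. Good cuts are frequent} Call obstacles the bad words, the clean contexts which are not admissible, and the subwords of $g$ with length in $[R/4,R/4+n]$. There are at most $3e^{(h-\delta)l}$ obstacles of length $l$.

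Suppose that an interval of length $a\geq20R$ has no good cut, or no admissible one. Going from left to right, we find disjoint obstacles with gaps at most $7R$ and total length at least $a/20K$. Prescribing an obstacle of length $l$ at a given place costs a factor $3e^{-\delta l}$, and $R\sum_{l\geq n}e^{-\delta l/2}\to0$. So the number of words of length $m$ for which this happens on a given interval, away from the ends, is at most
\begin{equation}\label{eq-cuts}
e^{hm-\delta_1a},\qquad\delta_1:=\delta/40K.
\end{equation}
This proves item 2 for small $\kappa$. Similarly, most contexts are good and admissible.

\step{2. Weights} Define the series $\phi(z)=\sum_{j\geq1}\phi_jz^j$ by
\begin{equation}\label{eq-phi}
\phi=\tfrac17(4z+2\phi^2+\phi^3),\qquad\text{that is,}\qquad1-z=(1-\phi)^2(1+\phi/4).
\end{equation}
Its coefficients are positive, its radius of convergence is $1$, and $\phi(1)=1$. As $\phi_{i+j}\geq\frac27\phi_i\phi_j$, we have $e^{-o(j)}\leq\phi_j\leq1$.

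Give the weight $\phi_j$ to a word with $j-1$ good cuts in $(0,\ell)$. Prescribing good contexts at some positions defines a product of shorter classes, which we endow with the product weight. By (\ref{eq-phi}), the weight of a class is a positive combination of the weights of such double and triple products, plus $4/7$ times the counting measure of the words with no good cut in $(0,\ell)$.

We prove the following by induction on $\ell$. If there is no edge from $A$ to $B$, then
\begin{equation}\label{eq-slack}
\Delta:=\phi(\CC)-\phi(A)-\phi(B)\geq0 .
\end{equation}
Moreover, if $m\geq n$, then $\CC\ne\emptyset$, and $\Delta\geq1$ whenever $A$ and $B$ are nonempty. By the marriage lemma, (\ref{eq-slack}) means that the weight has a coupling with itself which is carried by the edges.

If $m<n$, the identity is such a coupling, by (H1). Let $m\geq n$. Put
$$
\eps_2=\delta_1/100h,\qquad K_1=40K/\eps_2,\qquad\eps_1=\delta/100hK_1 .
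$$
For $m\leq K_1n$, let $E$ be the set of interiors which are not clean or which create an occurrence of $g$. Then $|E|\leq e^{hm-\delta n/2}$. So these classes are nonempty. The longer ones are nonempty too, by concatenation.

\step{3. Small sets} Suppose that $0<|A|\leq e^{(h-2\kappa)m}$. Remove from the graphs of (H2) the subwords of the $Y$-word of $g$. They are polynomially many, so no set loses more than half of its neighbors. The edges given by (H2) now stay in the restricted class. By Lemma \ref{lem-prod}, $|N(A)|\geq e^{c\kappa m/2}|A|$. As the weights are $e^{-o(m)}$, we get $\Delta\geq1$. The case of a small $B$ is symmetric.

In the remaining case both $A$ and its complement, which contains the neighbors of $B$, have at least $e^{(h-2\kappa)m}$ elements. We use the following claim, either for $\CC$ when $m\geq40R/\eps$, or for the set of all words of length $m$, with all cuts declared good.

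\medbreak\noindent{\bf Claim.} {\sl Let $\kappa$ be small compared with $\eps$. There is a window $[p,q]$, with $\eps m\leq q-p\leq5\eps m$, and there are at least $e^{(h-5\kappa-10h\eps)m}$ ways of prescribing the word outside it, with good cuts at $p$ and $q$, such that the fillings meet both $A$ and its complement.}
\medbreak

By (\ref{eq-cuts}), or by the rarity of long units, most $a\in A$ and most $a'\notin A$ have a good cut in each interval of length $\eps m$. Go from $a$ to $a'$ through hybrid words. The $j$-th hybrid follows $a'$ up to a good cut in $[(j-1)\eps m,j\eps m]$, then any bridge, then $a$ from a good cut in $[(j+1)\eps m,(j+2)\eps m]$. The ends of the word serve as cuts for the first and last hybrids. One of the steps leaves $A$, and it changes the word only in a window. A given window and outside word come from at most $e^{hm+10h\eps m}$ pairs $(a,a')$, whereas there are at least $\frac14e^{2(h-2\kappa)m}$ pairs. The claim follows.

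\step{4. Large sets, $m\leq K_1n$} Apply the claim to the interiors, with $\eps_1$. By strong connectivity, each outside word gives an arrow $w\leadsto w'$ with $w\in A$ and $w'\notin A$. Distinct outside words give distinct $w$ and distinct $w'$. If $w,w'\notin E$, this arrow is an edge by (H1). Also $N(A)\supset A\setminus E$. So, for small $\kappa$,
$$
\Delta\geq e^{-o(m)}\bigl(e^{(h-5\kappa-10h\eps_1)m}-2|E|\bigr)-|E|\geq1 .
$$

\step{5. Large sets, $m>K_1n$} Decompose $\Delta$ according to (\ref{eq-phi}). By (\ref{eq-cuts}), the words with no good cut contribute at least $-e^{(h-\delta_1/2)m}$. By induction, each product contributes a nonnegative amount.

Apply the claim with $\eps_2$, and consider the products cut at the ends of the window. Integrate over the couplings of the outer factors. For each pair of outside words, the sections of $A$ and $B$ in the window have no edge between them. If the section of $A$ is neither empty nor full, the window contributes at least $e^{-o(m)}$, whether or not the section of $B$ is empty. So, for small $\kappa$,
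$$
\Delta\geq e^{-o(m)}e^{(h-5\kappa-10h\eps_2)m}-e^{(h-\delta_1/2)m}\geq1 .
$$
This completes the induction.

\step{6. Removing the weights} By (\ref{eq-phi}), $(1-z)^{-1}=\sum_kc_k\phi^k$ with all $c_k>0$. So the counting measure of a class is a positive combination of the weights of its $k$-fold products, $k\geq1$. Hence $|A|+|B|\leq|\CC|$, and the inequality is strict if $m\geq n$ and $A,B\ne\emptyset$. This is item 1.
\end{demo}

\begin{coro}\label{coro-rob}
Assume moreover that $(W_n,S_n)$ satisfies (G), that admissible contexts are ports for it, and that the long words of (H2) extend by bounded amounts to $\tau$-partners. Then $(W_n,S_n)$ is $\tau$-robust for large $n$.
\end{coro}

\begin{demo}
The restricted classes $\CC(g,g,\ell)$ consist of the first returns to $g$. Their perfect matchings define new units. The unrestricted classes consist of the words of new units, and item 1 makes their graphs strongly connected. So each admissible $g$ gives a model. Lemma \ref{lem-exact}, with $\gamma$ a new unit, serves the ergodic measures which see $g$. By item 2, Lemma \ref{lem-def} serves those which see no admissible context. Lemma \ref{lem-gain} gives (E).
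\end{demo}

\section{The inductive step}\label{sec-step}

\subsection{Orders}

Let $(W,S)$ satisfy (G). A \new{rule} assigns to each $x\in X$ a family of segments for $x$, called \new{orders}, in a locally constant and shift-invariant way. Their lengths are bounded and at least $s$, and their mutual distances are at least $8s$. Fix a level $J$ at least equal to $k$, to the level of $(W,S)$, and to the lengths of all the loops in the orders. A point $y$ \new{obeys} an order if it has the $J$-name of that order on its interval.

Some orders are declared \new{expected}, and some of those \new{binding}, again by clopen conditions. Let $\rho$ exceed the lengths of the orders and the ranges of all these conditions. We define a new relation:
\begin{itemize}
\item $W'$: the pair is in $W$ and obeys the binding order covering $0$, if any;
\item $S'$: the pair is in $S$, it obeys the expected orders within distance $\rho$, and no binding order has an end within distance $2s$.
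\end{itemize}
The points $x$ for which $[-k,k]$ lies in a binding order form a clopen $k$-determining set.

We assume that, for some $d\geq s$:
\begin{enumerate}
\item[(O1)] If $x$ and $x'$ agree on a long enough interval, then the binding orders of $x$ inside it, at distance at least $d$ from its ends, are expected orders of $x'$.
\item[(O2)] For each $y$, each long enough interval $I$, finite or not, contains a segment for $y$, called a \new{stream}, such that the following holds for every $x$ containing it. No order within $2d$ of an end of $I$ is binding. The other orders in $I$ are obeyed by $y$. The $S$-smooth cuts farther than $2s$ from all orders have bounded gaps in $I$.
\end{enumerate}

A $W$-segment for $x$ is \new{compliant} if it contains and obeys each binding order within distance $s$ of it. A $W$-segment for $y$ is compliant if, for every $x$ containing it, $y$ obeys the binding orders lying inside it at distance at least $d$ from its ends.

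\begin{lem}\label{lem-orders}
$(W',S')$ satisfies (G), and the conclusion of (G) also holds for families of compliant $W$-segments. In particular, a compliant segment extends by a bounded amount to a $W'$-segment.
\end{lem}

\begin{demo}
Given compliant segments for $x$, add all the orders at distance at least $s$ from them, and glue in $W$. The result obeys all the binding orders. Far from the given segments, it has an $S'$-smooth cut in the middle of each gap between orders, and throughout the long gaps. Given compliant segments for $y$, put a stream in each gap, glue in $W$, and apply (O2).

It remains to make long $W'$-segments compliant. A segment for $y$ is already compliant. Near its ends this follows from (O1) and smoothness. Farther inside, the binding orders are unchanged.

Consider a segment for $x$ with an end $q$ inside a binding order. That order is obeyed, so by (T1) $q$ is one of its cuts. Prolong the segment by the rest of the order. The two words have the same name where they overlap, and $q$ is farther than $2s$ from the ends of the order. So the result is a $W$-segment. After treating both ends in this way, it is compliant.
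\end{demo}

\subsection{Typical orbits}

\begin{lem}\label{lem-typ}
Proposition \ref{prop-step} holds if its last requirement is replaced by $\mu(U)>0.9$.
\end{lem}

\begin{demo}
Each step below increases the proportion of rough times by an amount which we take to be less than $(\tau'-\tau)/10$.

\step{1. Flags} Apply Proposition \ref{prop-match} to the model of $(W,S)$ and the constant relation $W_n=W$, only the long units being bad. (H1) is clear. (H2) follows from (E), (G) and the port. Let $\kappa_0$ be the resulting rate and fix a large $n$.

Choose words of units with $b''\to b\to b'$ and $b',b''\neq b$, independent of $n$. Choose an admissible context $g$ with $b$ just after its marked cut. Call the occurrences of $g$ \new{flags}.

Under $\mu$, the pairs $(a_X,a_Y)$ have smooth cuts of $a_Y$ with positive frequency, since $8\theta>\tau$. For a first return $u$ to $g$, consider the smooth cuts of $(u_X,u_Y)$ at distance at least $4s$ from its two flags. The order of $u$ is the part of $u_Y$ between the first and the last of them. We keep it only if its length is at least $\ell_-$ and $|u|\leq\ell_+$. We take $\ell_-$ large compared with $s$ and $k$. For $n$ and then $\ell_+$ large, these orders cover a proportion $0.95$ of the time under $\mu$.

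Write $a\leadsto a'$ if $(a,a')$ is an edge and $a'$ obeys the orders of the returns contained in $a$. We claim that this graph is strongly connected on each long unrestricted class. Words of the restricted class have no order, so they are connected to one another by Proposition \ref{prop-match}. In any other word $a$, replace $b$ by $b'$ in all the interior flags. No new flag is created, because $g$ is admissible. So we get a restricted word $a'$ with $a\leadsto a'$. Using $b''$ instead, we get a restricted word $a''\leadsto a$. The claim is proved.

\step{2. The relations} Let $N_0$ exceed the length of any of the kept returns together with its flags. For $N\geq N_0$, rule $N$ issues the order of $u$ wherever $x$ has the $N$-name of $u_X$ with its two flags.

By (T1), overlapping occurrences merge into one word. So no flag, true or apparent, is marked strictly between the two flags of an occurrence. Hence the orders are $8s$ apart and stay $4s$ away from true flags. They become fewer as $N$ grows. Where the loops of $x$ have length at most $N$, they are just the orders of the true returns.

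All orders are expected. An order is binding unless some interval of length $\rho_0$, within distance $3\rho_0$, meets no order of rule $N_0$. For $\rho_0$ large, the $k$-determining set has $\mu$-measure larger than $0.9$, for every $N$.

Property (O1) is clear. To build streams, glue partners of length about $\sqrt n$ which are not subwords of the $X$-word of $g$. No flag appears in the result, so (O2) holds. By Lemma \ref{lem-orders} we get an increasing sequence of relations $(W_N,S_N)$, with a common range and a common gluing constant.

\step{3. Expansion} We check the hypothesis of Lemma \ref{lem-gain}. Ergodic measures on $X$ or $Y$ which see true flags are served by Lemma \ref{lem-exact}, with $\gamma=g$ and the arrows $\leadsto$. Indeed, the modified words, extended by the old port, are compliant for large $N$.

Consider the other ergodic measures on $X$. By (T1) and (T3), almost every point has no order near a given interval once $N$ is large. So property (E) of $(W,S)$ serves them.

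Consider the other ergodic measures on $Y$. If one of them sees a good context $\gamma\ne g$, Lemma \ref{lem-exact} applies to the sequences without flags. The flags created in different windows are too far apart to issue an order. If it sees no good context, its entropy is less than $h-3\kappa_0$. The words without flags built in step 2 form a $(c,2\kappa_0)$-expanding graph, by Lemma \ref{lem-prod}. So Lemma \ref{lem-def} applies.

Thus, for each $\kappa$, some $(W_{N_1},S_{N_1})$ has $(c,\kappa)$-expanding graphs of partners in both directions.

\step{4. Robustness} Apply Corollary \ref{coro-rob} to the relations $(W_N,S_N)$, with $N$ in the role of $n$. The units are now the returns to $g$, the arrows are $\leadsto$, and only the long units are bad. Clean words issue only true orders. This gives (H1). It also shows that clean contexts, extended by the old port, are compliant, so they are ports by Lemma \ref{lem-orders}. For (H2), glue these contexts to the partners for $W_{N_1}$, using the common gluing constant.
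\end{demo}

\subsection{The other orbits}

A measure can avoid the flags at a tiny cost in entropy, so we must also issue orders along atypical orbits. The difficulty is that every $y$ must keep enough partners. We let $y$ write its own name into its partner $x$, and we let the rule read it back.

\begin{demof}{Proposition \ref{prop-step}}
By Lemma \ref{lem-typ} we may assume that $(W,S)$ has a clopen $k$-determining set $U_0$ with $\mu(U_0)>0.9$. Partners will be $\tau_1$-partners, with $\tau_1$ slightly larger than $\tau$.

\step{1. Constants} An interval is \new{poor} if less than half of its times are in $U_0$. Since $\mu$ is the only maximum measure, there are at most $e^{(h-\delta)l}$ poor names and words of large length $l$, for some $\delta>0$.

We shall apply Corollary \ref{coro-rob} to the model of $(W,S)$. The bad words are the long units and the poor words with length in $[n,2n]$. We take $K=10^5/(\tau'-\tau)$. This fixes $\kappa$.

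By (E), sets of poor names of length $l$ expand by a factor $e^{c_1l}$. Take $c\leq c_1/2h$ such that the graphs of partners are $(c,\kappa/4)$-expanding. Then choose, in this order,
$$
\eps\ll c\kappa,\quad\eps_1\ll ch\eps,\quad J_0,\quad m_1\ll\ell_-\ll\ell_1\ll J\ll m .
$$
Here $\eps$ is also small compared with $\tau'-\tau$, $\theta$ and $h-t$. The $J_0$-names are $\eps_1$-fine and determine $W$, $S$ and $U_0$. The integer $m$ is a multiple of $m_1$. Using (G), we extend partners so that they end between $4s$ and $6s$ from the ends of their intervals.

Fix maps, at most $e^{\eps_1m_1}$-to-one, from $J_0$-names of length $m_1$ to partners, one in each direction. For a $J$-name $b$ of length $m$ in $Y$, let $a(b)$ be obtained by gluing the images of its subintervals of length $m_1$. The map $a$ is at most $e^{3\eps_1m}$-to-one. So there is an index $\iota(b)$, with at most $e^{4\eps_1m}$ values, such that $\iota(b)$ gives the position of $a(b)$ and $(a(b),\iota(b))$ determines $b$.

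\step{2. Headers} The messages are the indices and the two symbols ``free'' and ``end''. We are going to label each $2m$-name of length $0.7m$ in $X$, either as blank, or by a message and a side. A point has a \new{header} at $p$ if the windows $p+[-0.6m,0.1m)$ and $p+[-0.1m,0.6m)$ carry the same message, with the sides left and right respectively.

\medbreak\noindent{\bf Claim.} {\sl The labels can be chosen so that the following holds. Take any $y$, any message, and partners of $y$ on two intervals of length $m$ separated by a gap with length in $[\eps m,2\eps m]$. They can be glued so that there is a header with this message at the start of the second interval, and all the other windows containing the filling are blank.}
\medbreak

Label at random and independently. A name is blank with probability $1-1/m$, and otherwise its label is uniform. By inserting partners in the gap, we get at least $e^{ch\eps m/2}$ fillings. Each filling lies in at most $m$ windows, and a window with its offset determines the filling. At most $m$ fillings have two equal windows, since the shift between those windows determines the filling. So some $e^{ch\eps m/3}$ fillings have pairwise distinct windows.

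These fillings succeed independently, each with probability at least $e^{-9\eps_1m}$. The probability that all of them fail is doubly exponentially small. There are only $e^{O(m)}$ cases to consider, so the claim holds.

\medbreak

An \new{encoding} of $y$ is a sequence of partners on intervals of length $m$, glued as in the claim and grouped in pairs. In each pair, one partner is $a(b)$, where $b$ is the name of $y$ on that interval, and its header is $\iota(b)$. The other is arbitrary, with the header ``free''. Any long interval can be filled in this way. For each $p$, one of its two windows contains a whole filling. So, away from its ends, an encoding has no header other than the intended ones.

\step{3. The rule} Apply Krieger's marker lemma \cite[Lemma 10.1.8]{LM} to the $J_0$-names. It gives locally defined markers at least $100m$ apart, such that the name is periodic, with period less than $100m$, on a very long interval around any time which is not within $100m$ of a marker. A \new{block} is an interval of length $100m$ starting at a marker.

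A block issues orders only if its second half is poor. It then does so as follows.
\begin{itemize}
\item Suppose that its first half contains a header $\iota(b)$ followed by the $2m$-name of $a(b)$, and take the first such header. Consider the maximal runs of loops appearing in $b$ at level $J$. Trim each run to its first and last smooth cuts at distance at least $8s$ from its ends. The results of length at least $\ell_-$ are the orders.
\item Otherwise, divide the first half into intervals of length $m_1$. The orders are the images of their names under the fixed map.
\end{itemize}
In both cases the orders are segments for $x$, with a proportion at most $\tau_1+O(\eps)$ of rough times. Let $d\geq100m$ exceed the range of the rule. In an encoding of $y$, all the orders at distance at least $d$ from the ends are of the first kind, and $y$ obeys them.

Let $n\gg d/\eps$. An interval of length $100n$ is \new{rich} if at least a quarter of its times are in $U_0$. A header ``end'' is \new{isolated} if, on one of its sides, there is no other such header within $d/\eps$. We declare an order:
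\begin{itemize}
\item expected, unless there are rich intervals within $300n$ on both of its sides;
\item binding, unless there is a rich interval within $300n$ on one of its sides, or an isolated header ``end'' within $3d$.
\end{itemize}
Property (O1) holds, because one of the two rich intervals lies where $x$ and $x'$ agree. For (O2), take an encoding and add at each of its ends a partner joined by a header ``end''. So the resulting relations $(W_n,S_n)$ satisfy (G). Their range is at most $1000n$.

\step{4. Robustness} In a concatenation of three clean words, all the intervals of length $100n$ are rich. So no order there is expected, which gives (H1). Likewise, no order near a clean context is binding. Hence admissible contexts, extended by the old port, are compliant, and they are ports.

We check (H2) from $Y$ to $X$, using encodings. Let $A$ be a set of pairs of names $(b,b')$. Either half of $A$ lies in fibers over $b$ of size at most $|A|^{1/2}$, or half of $A$ involves at most $|A|^{1/2}$ values of $b$. In the second case, that half has fibers over $b'$ of size at most $|A|^{1/2}$. Encode $b$ in the first case and $b'$ in the second, and leave the other partner free. This gives at least
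$$
\tfrac12e^{-3\eps_1m}\,|A|^{1-c/2}e^{(c/2)(h-\kappa/4)2m}
$$
pairs of words. The gaps cost a factor $e^{O(\eps)m}$. By Lemma \ref{lem-prod}, the encodings of a long interval form a $(c/2,\kappa)$-expanding graph.

We check (H2) from $X$ to $Y$, obeying all the orders. On an interval of length $L$, fix the positions and types of the blocks and the intervals of the orders of the first kind. This costs a factor $e^{\eps L}$. We use three kinds of graphs, each satisfying $|N(A)|\geq C|A|^{1-c}$ on an interval of length $l$.
\begin{itemize}
\item An order determines the $J_0$-name of $x$ on its interval up to $e^{O(\eps)l}$ choices. For the first kind this is because $a(b)$ was built from pieces of length $m_1\ll l$. So $\log C\geq-O(\eps)l$.
\item On the second half of a block issuing orders, $\log C\geq c_1l\geq2chl$. This pays for the whole block.
\item The rest is cut into intervals of length $m_1$, on which $\log C\geq c(h-\kappa/4)l$. The leftovers cost $e^{\eps L}$ in all.
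\end{itemize}
By Lemma \ref{lem-prod}, the glued words form a $(c,\kappa)$-expanding graph.

Words on consecutive intervals are joined by the claim in the first direction, and by adding the remaining orders in the second. They are joined to the contexts by the old port, where no order is binding. The new rough times lie near the ends of orders or within $1000n$ of the ends of the interior. By our choice of $K$, we get edges with a proportion less than $\tau'$ of rough times. Finally, the words of both graphs are compliant, once the orders near their ends are added. Corollary \ref{coro-rob} shows that $(W_n,S_n)$ is $\tau'$-robust for large $n$.

\step{5. The measure of $U$} Let $U$ be the union of $U_0$ and of the set where $[-k,k]$ lies in a binding order.

Call a cut of a run deep if it is at least $\ell_1$ away from the ends of the run. As $J\gg\ell_1$, deep cuts have frequency at least $6\theta$ for every ergodic measure on $Y$ of entropy larger than $t$. So at most $e^{((h+t)/2+\eps)m}$ names $b$ have fewer than $3\theta m$ deep cuts. Call a block barren if it reads such a name.

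If a block reads any other name, there are at least $2\theta m$ smooth deep cuts, since $\tau_1+O(\eps)<\theta$. At most $\ell_-m/\ell_1$ of them lie in discarded runs. Hence every block which is not barren and has a poor second half issues orders of total length at least $\theta m$.

Let $\omega$ be ergodic with entropy larger than $t_*$. We may assume that $\omega(U_0)<10^{-5}\theta$. The long periodic stretches carry almost no entropy, so the blocks occupy at least a quarter of the time. If the barren blocks occupied one eighth of the time, their words $a(b)$ would occupy a proportion $1/800$, and the entropy would be at most $h-(h-t)/1600+O(\eps)<t_*$. So the other blocks occupy at least one eighth.

By Markov's inequality, the blocks whose second half is not poor occupy a proportion at most $4\omega(U_0)$, and the orders near rich intervals at most $40\omega(U_0)$. The orders near isolated headers occupy at most $20\eps$. Therefore
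$$
\omega(U)\geq\frac\theta{200}\Bigl(\frac18-4\omega(U_0)\Bigr)-40\omega(U_0)-20\eps\geq10^{-5}\theta .
$$
\end{demof}

\section{Proof of the Theorems}\label{sec-theos}

\subsection{S.P.R. systems}

By Proposition \ref{prop-tower} it is enough to treat the towers $X$ and $Y$. Start from the trivial relation. Apply Proposition \ref{prop-step} alternately to $X$ and to $Y$, with $k\to\infty$ and all the numbers $\tau$ less than $\theta$.

Let $Z_k$ be the set of pairs allowed at all times by the $k$-th relation, and let $Z=\bigcap_kZ_k$. By (G) and compactness, $Z$ projects onto $X$ and onto $Y$. Let $X^*$ be the set of points $x$ with exactly one $y=\psi(x)$ such that $(x,y)\in Z$. Define $Y^*$ symmetrically. These sets are invariant and Borel. The map $\psi$ and its counterpart on $Y^*$ are continuous, because $Z$ is compact.

Let $\omega$ be an ergodic measure on $X$ with entropy larger than $t_*$. The points lying in infinitely many of the determining sets belong to $X^*$, and they have measure at least $10^{-5}\theta$. By ergodicity, $\omega(X^*)=1$. The same holds on $Y$.

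We claim that $h(\psi_*\omega)\geq h(\omega)$. Fix $k$, $\eps$ and a fine partition. For large $m$, choose $e^{(h(\omega)-\eps)m}$ points with distinct names on $[0,m)$ and with empirical measures close to $\omega$. By (E) and the marriage lemma, they have distinct partners. By (G), we get at least $e^{(h(\omega)-2\eps)m}$ pairs in $Z_k$ whose second coordinates have distinct names, for an $\eps/2$-fine partition of $Y$.

As in Misiurewicz's proof of the variational principle, a limit of their averaged empirical measures lives on $Z_k$. Its first marginal is $\omega$, and its second marginal has entropy at least $h(\omega)-2\eps$. Let $k\to\infty$ and $\eps\to0$. Any limit is carried by the graph of $\psi$, and upper semi-continuity proves the claim.

Hence $\psi_*\omega$ is carried by $Y^*\cap\Sigma$. The set
$$
X'=\{x\in X^*\cap\Sigma:\ \psi(x)\in Y^*\cap\Sigma\}
$$
is therefore large. So is $\psi(X')$, by symmetry. The restriction of $\psi$ is a topological conjugacy between them. This proves Theorem \ref{theo-main}.

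\subsection{Surface diffeomorphisms}

A conjugacy between large sets preserves the entropy and matches the maximum measures, with their periods. So the conditions of Theorem \ref{theo-surf} are necessary.

Conversely, let $f$ and $f'$ satisfy them. Match their homoclinic classes of maximum entropy according to their periods. For matched classes, Lemma \ref{lem-surf} and Theorem \ref{theo-main} give a topological conjugacy between large subsets of $(A,f^p)$ and $(A',f'^p)$. Transport it to each $f^iA$ by the dynamics.

Remove the pairwise intersections of these finitely many compact pieces, on both sides, together with the points corresponding to them. These intersections have zero entropy, so what remains is large for $f$ and for $f'$. The remaining pieces are disjoint and relatively closed. So the maps combine into a homeomorphism conjugating $f$ to $f'$. This proves Theorem \ref{theo-surf}.

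\end{document}
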